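\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\let\p\partial
\def\phi{\varphi}
\let\ge\geqslant
\let\le\leqslant
\def\II{\mathrm{II}}
\def\om{\omega}
\def\Om{\Omega}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Surface metrics with integrable\\[2mm] Gauss--Codazzi equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm
\begin{center}
\begin{minipage}[c]{125mm}
\small ABSTRACT. We list all analytic Riemannian metrics of non-zero curvature whose Gauss--Codazzi equations in $\mathbb R^3$ have a higher symmetry. Apart from the metrics of quadrics there are five families. One of them contains the metric of Enneper's surface, whose bendings we reduce to the Tzitzeica equation.
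\end{minipage}
\end{center}

\section{Introduction.}

Let $g$ be a real analytic Riemannian metric on a surface $\Sigma$, with Gauss curvature $K\ne0$. The surfaces in $\mathbb R^3$ that carry this metric, called its bendings, are described by the Gauss--Codazzi equations
\begin{equation}\label{GC}
\det\II=K\det g,\qquad \nabla^g_i\,\II_{jl}=\nabla^g_j\,\II_{il}
\end{equation}
for the second fundamental form $\II$. For $K=-1$ this system is the sine-Gordon equation. We ask for which metrics it is integrable.

Several examples are classical. Bianchi \cite{Bi} constructed B\"acklund transformations for the bendings of quadrics. Tzitzeica \cite{Tz} arrived at his surfaces and his equation by bending the tetrahedral surfaces $Ax^{2/3}+By^{2/3}+Cz^{2/3}=1$; see also \cite{Jo,Gam}. The metrics of Weingarten, Baroni and Goursat have explicit bendings \cite{Da,Gou}. Integrability by the method of Darboux was studied by Gau and Gosse \cite{Gau,Gos} and, at low jet order, in \cite{CITV,Iv}. The converse results on soliton integrability that we know of depend on an ansatz. Dinc\u a \cite{Di} showed that a B\"acklund transformation with a defining surface exists only for quadrics. Baran and Marvan \cite{BM} classified the Weingarten surfaces with an $\mathfrak{sl}_2$ zero curvature representation of restricted jet order; the evolutes of Weingarten surfaces are the bendings of metrics of revolution.

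We take the existence of a higher symmetry as the criterion of integrability \cite{SS,MSS} and solve the problem with no assumption on the form of the metric or of the symmetry. A {\it symmetry of order $m$} is a symmetric form $B$ that depends analytically on the point and on the $m$-jet of $\II$, but not on the $(m-1)$-jet alone, and satisfies the linearization of (\ref{GC}) on all solutions. It is {\it higher} if $m\ge2$. Everything is local, and we pass to smaller open sets without comment. Jets over the real points of $\Sigma$ are allowed to be complex, so the sign of $K$ plays no role.

\subsection{Asymptotic nets.}
Let $f$ be a constant multiple of $|K|^{1/4}$ and let $\psi=d\ln f$. The torsion-free connection
$$
\nabla_AB=\nabla^g_AB+\psi(A)B+\psi(B)A
$$
has the same geodesics as $g$ and preserves the area form $\om=f^3\,\mathrm{vol}_g$. Its curvature is
\begin{equation}\label{ric}
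R(A,B)C=r(B,C)A-r(A,C)B,\qquad r=Kg-\nabla\psi-\psi^2 .
\end{equation}

Let $x,y$ be asymptotic coordinates for $\II$. Put $X=\p_x$, $Y=\p_y$ and $\Om=\om(X,Y)$. The Gauss equation gives $\II=\mathrm{const}\cdot f^{-1}\Om\,dx\,dy$, and the Codazzi equations become
\begin{equation}\label{net}
\nabla_yX=\nabla_xY=0 .
\end{equation}
These are Darboux's equations of virtual asymptotic lines \cite{Da}. Their solutions with $\Om\ne0$, taken up to changes $x\to\tilde x(x)$, $y\to \tilde y(y)$, correspond to the solutions $\pm\II$ of (\ref{GC}).

The point of $\Sigma$ and the vectors $X_j=\nabla_x^{j-1}X$, $Y_j=\nabla_y^{j-1}Y$ are free coordinates on the jets of solutions of (\ref{net}). The $m$-jet of $\pm\II$ is equivalent to the $(m+1)$-jets of the two unparametrized asymptotic lines through the point. The {\it $x$-order} of a function is the largest $j$ such that it depends on $X_j$. We write $D_x,D_y$ for the total derivatives. The vector
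\begin{equation}\label{comm}
\nabla_yX_j=\sum_{i=0}^{j-2}\nabla_x^i\big(R(Y,X)X_{j-1-i}\big)
\end{equation}
involves only $Y,X_1,\dots,X_{j-1}$. Hence $\p/\p X_j$ commutes with the covariant $y$-derivative on functions of $x$-order at most $j$.

Infinitesimal changes of the parameter $x$ act by the operators
$$
E_lX_j=\binom jl X_{j-l+1}\quad (j\ge l),\qquad E_lX_j=0\quad (j<l).
$$
A function or tensor $F$ has {\it weight} $n$ if $E_1F=nF$ and $E_lF=0$ for $l\ge2$.

\subsection{The integrability condition.}
An {\it integral} is a function $F$ that has a weight and satisfies $D_yF=0$. It cannot depend on the $Y_j$. If $F$ has weight $n$ and $x$-order at most $j$, where $j\ge2$, then $E_jF=0$ gives
$$
\p F/\p X_j=F_s\,\om(X,\cdot).
$$
Here $F_s$ is the derivative with respect to $s=\om(X,X_j)$. It is an integral of weight $n-j-1$.

\begin{lemma}\label{l1}
If {\rm(\ref{GC})} has a higher symmetry, then there is a non-zero integral of non-zero weight.
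\end{lemma}

{\bf Proof.} The linearized Gauss equation says that $B(X,Y)=0$. For $b_1=fB(X,X)$ and $b_2=fB(Y,Y)$ the Codazzi equations read
$$
D_yb_1=-\frac{\om(X,X_2)}{\Om}\,b_2,\qquad D_xb_2=\frac{\om(Y,Y_2)}{\Om}\,b_1 .
$$
Let $B$ have order $m\ge2$. Interchanging $x$ and $y$ if necessary, we may assume that $b_1$ or $b_2$ depends on $X_{m+1}$. By the second equation $b_2$ has $x$-order at most $m$, so $b_1$ depends on $X_{m+1}$. The right-hand side of the first equation does not contain $X_{m+1}$. Hence $(b_1)_s$ is a non-zero integral of weight $-m$. $\square$

\medskip
A suitable power of this integral has weight 1. Denote it by $a$. The closed form $a\,dx$ is the analogue of the first canonical conservation law of an evolution equation \cite{SS,MSS,MS}. It is the only integrability condition that we shall need.

From now on $k$ is the least $x$-order of a non-zero integral of non-zero weight, over all open sets. We use the minimality of $k$ in the following form.

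\medskip
\noindent$(*)$ {\it Let $S$ be a covariant tensor of valence $p$, weight $n\ne p$ and $x$-order less than $k$. If $\nabla_yS=0$ and $S$ vanishes whenever one of its arguments is $X$, then $S=0$.}

\medskip
Indeed, $S=b\,\om(X,\cdot)^{\otimes p}$, where $b$ is an integral of weight $n-p$. Applying $(*)$ to the derivative in the top variable, we see that every integral of weight 0 and $x$-order less than $k$ is constant.

\begin{lemma}\label{l2}
If $k\ge2$, there is an integral of weight $k+1$ of the form
\begin{equation}\label{W}
W=\om(X,X_k)+(\text{\rm terms of $x$-order less than }k).
\end{equation}
\end{lemma}

{\bf Proof.} Let $a$ have weight 1 and $x$-order $k$. Then $I=a^ka_s$ is a non-zero integral of weight 0. Suppose that $I$ is not constant. Then it has $x$-order $k$, and we can use it as a coordinate in place of $s$. If we fix the value of $I$ in any integral of weight 0 and $x$-order at most $k$, we get an integral of lower $x$-order, hence a constant. So all such integrals are functions of $I$. In particular, $a^{k+1}I_s=\Phi(I)\ne0$. Choose $\Theta\ne0$ with $\Phi\Theta'+I\Theta=0$. The integral $a\,\Theta(I)$ has weight 1 and does not depend on $s$, which contradicts the choice of $k$. Thus $I$ is constant, and $W$ is a constant multiple of $a^{k+1}$. $\square$

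\subsection{Binary forms.}
We regard symmetric tensors as polynomials in the components $z,w$ of $X$. We use frames in which $\Om=zY^2-wY^1$, and put
$$
\{F,G\}=F_zG_w-F_wG_z,\qquad (F,G)=F_{zz}G_{ww}-2F_{zw}G_{zw}+F_{ww}G_{zz}.
$$
Let $\p_Y=Y^1\p_z+Y^2\p_w$. If $\deg F=n$, then
$$
\nabla_YF=\frac{\p_YF^+}{n+1}+\Om F^-,\qquad F^+=z\nabla_1F+w\nabla_2F,\qquad F^-=\frac{\p_z\nabla_2F-\p_w\nabla_1F}{n+1}.
$$
By (\ref{ric}), $[\nabla_1,\nabla_2]F=\frac12\{r,F\}$ for any function $F$ on $T\Sigma$. For polynomials this gives
\begin{equation}\label{pm}
(n+1)(F^-)^+-(n+2)(F^+)^-=\frac{n+1}{2}\,\{r,F\}.
\end{equation}

Put $T=Kg$ and $L=r^-$. The definition of $\nabla$ gives $\nabla_YT=\Om\{T,\psi\}$. We also have $\psi^-=0$, $\psi^+=T-r-\psi^2$ and $3(\psi^2)^-=\{\psi,\psi^+\}$. Applying (\ref{pm}) to $\psi$ and then to $T$, we obtain
\begin{equation}\label{TL}
T^+=0,\qquad T^-=\{T,\psi\}=\tfrac34L,\qquad L^+=\tfrac23\{r,T\}.
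\end{equation}
In particular, $L\equiv0$ only if $K$ is constant. In that case $r=Kg$, so $r\not\equiv0$ for every metric.

\section{Classification statement.}

\begin{theorem}
System {\rm(\ref{GC})} has a higher symmetry on some open set if and only if, on some open set, $g$ is isometric to one of the following metrics:
\begin{align}
&\text{the metric of a non-degenerate quadric in }\mathbb C^3;\label{m1}\\[1mm]
&dt^2+Q(t)\,d\theta^2,\qquad Q\text{ a polynomial of degree 1 or 2};\label{m2}\\[1mm]
&F_{uu}\,du^2+2F_{uv}\,du\,dv+F_{vv}\,dv^2,\qquad F(u,v)\text{ a cubic polynomial};\label{m3}\\[1mm]
&(h^2+c)^2\,(dh^2+h^2d\theta^2),\qquad c\ne0;\label{m4}\\[1mm]
&\left(\frac{h^2+c}{h^2+3c}\right)^2\left(\frac{dh^2}{h^4(h^2+3c)^2}+d\theta^2\right),\qquad c\ne0;\label{m5}\\[1mm]
&dt^2+\Big(t-\frac{k(k+1)}4\,u^2\Big)du^2,\qquad k=3,4,\dots\label{m6}
\end{align}
Here the constants are such that the metric is real and positive definite and $K\ne0$.
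\end{theorem}

\begin{remark}
Family (\ref{m2}) contains the catenoid. Family (\ref{m3}) contains Tzitzeica's tetrahedral surfaces: the substitution $x_i=\frac23\xi_i^{3/2}$ turns their metric into $\sum\xi_i\,d\xi_i^2$ restricted to an affine plane. Metrics (\ref{m6}) belong to Goursat's family; for $k=1$ and $k=2$ the same formula gives metrics of types (\ref{m1}) and (\ref{m3}). Metric (\ref{m4}) with $c=1$ is that of Enneper's minimal surface. The integrability of (\ref{m4}) and (\ref{m5}) appears to be new. $\square$
\end{remark}

{\bf Proof of Theorem 1.} Suppose that there is a higher symmetry. By Lemma \ref{l1} the number $k$ is defined, and we distinguish three cases: $({\bf A})$ $k=1$, $({\bf B})$ $k=2$ and $({\bf C})$ $k\ge3$. The converse is proved in Section \ref{suff}.

\subsection{Case A}
The integral $a(X)$ of weight 1 satisfies $\nabla a=0$, hence $\{r,a\}=0$. By homogeneity, $a^2$ is proportional to $r$ at each point. So $a^2$ is a parallel quadratic form. Its real or imaginary part is a non-zero real parallel form $\bar g$.

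{\bf Subcase A.1.} Let $\bar g$ be non-degenerate. Then $\det\bar g/\det g$ is a constant multiple of $f^6$. For a suitable complex constant $C$, the form $\II_0=C\bar g/f$ therefore satisfies the Gauss equation. The condition $\nabla(f\,\II_0)=0$ is equivalent to
\begin{equation}\label{pick}
\nabla^g_i(\II_0)_{jl}=\psi_i(\II_0)_{jl}+\psi_j(\II_0)_{il}+\psi_l(\II_0)_{ij},\qquad \psi=\frac{dK}{4K}.
\end{equation}
The right-hand side is totally symmetric, so the Codazzi equations hold. Thus $g$ and $\II_0$ define a surface in $\mathbb C^3$. Relation (\ref{pick}) says that the Fubini--Pick cubic form of this surface vanishes. By the Maschke--Pick--Berwald theorem \cite{NS}, a surface with $K\ne0$ has this property if and only if it lies on a quadric. We obtain (\ref{m1}).

{\bf Subcase A.2.} Let $\bar g$ be degenerate. Then $\bar g=\pm du^2$ with $\nabla du=0$.

For later use, suppose more generally that $\ker du$ is a real parallel line field, so that $\nabla du=-\Gamma\,du^2$. The curves $u=\mathrm{const}$ are geodesics, and we can write $g=dt^2+G\,du^2$. The Christoffel symbol $\Gamma^u_{tu}=G_t/(2G)+\psi_t$ of $\nabla$ vanishes. This means that
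$$
KG^2=\tfrac14G_t^2-\tfrac12GG_{tt}
$$
does not depend on $t$. Therefore
\begin{equation}\label{ruled}
G_{ttt}=0,\qquad \Gamma=\frac{G_u}{2G}+2\psi_u=-\frac{G_u}{2G}+(\text{a function of }u).
\end{equation}
In the present subcase $\Gamma=0$. Then $(\ln G)_{tu}=0$, and a change of $u$ gives (\ref{m2}).

\subsection{Case B}
By Lemma \ref{l2}, $W=\om(X,X_2)+\phi(X)$, where $\phi$ is homogeneous of degree 3. The equation $D_yW=0$ becomes
\begin{equation}\label{phi}
\nabla_Y\phi=-\Om\,r .
\end{equation}
By $(*)$ the fourth derivatives of $\phi$ with respect to $X$ vanish, so $\phi$ is a cubic form. It is unique because $k>1$, and hence it is real. Since $k>1$, there is no non-zero parallel linear or quadratic form. In particular, $K$ is not constant and $L\ne0$.

Put $H=(\phi,\phi)$ and $M=(r,\phi)$. These forms have degrees 2 and 1. We need the identities
\begin{gather*}
(\Om F,G)=\Om(F,G)+2\{F,\p_YG\},\\
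(H,\phi)=0,\qquad (\{r,\phi\},\phi)=\tfrac12\{r,H\},\qquad \{r,H\}=-4\{M,\phi\}.
\end{gather*}
The first is the Leibniz rule. The others are covariant, so it is enough to check them for $\phi=z^3+w^3$.

Formula (\ref{pm}) for $F=\phi$ gives $r^+=-\frac12\{r,\phi\}$. From
$$
\nabla_YH=-2(\Om r,\phi),\qquad \nabla_YM=\tfrac13(\p_Yr^+,\phi)+(\Om L,\phi)-(r,\Om r)
$$
we get
$$
H^+=-8\{r,\phi\},\qquad H^-=-\tfrac{10}3M,\qquad M^+=\tfrac13\{M+12L,\phi\}.
$$
Hence the quadratic form $S=H-16r$ satisfies
\begin{equation}\label{S}
S^+=0,\qquad S^-=-\tfrac{10}3M-16L .
\end{equation}
Formula (\ref{pm}) for $F=S$ now gives $L^+=\frac1{18}\{M-15L,\phi\}$. It follows that
\begin{equation}\label{eig}
(M+3L)^+=\tfrac12\{M+3L,\phi\},\qquad (M-24L)^+=-\{M-24L,\phi\}.
\end{equation}

Comparing our expression for $L^+$ with (\ref{TL}), we find that
$$
60\{L,\phi\}=\{H+48T,r\}.
$$
For quadratic forms $F,G$ we have $(\{F,G\},F)=0$ and $(\{L,\phi\},F)=\{L,(\phi,F)\}$. Pairing the last equation with $r$ and with $H+48T$, we obtain
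\begin{equation}\label{par}
\{L,M\}=0,\qquad \{L,(T,\phi)\}=0 .
\end{equation}
So $M$ is proportional to $L$ at each point. Suppose that neither $M+3L$ nor $M-24L$ vanishes, and let $\mu$ be their ratio. Then (\ref{eig}) gives
$$
\mu^+\,(M-24L)=\tfrac32\mu\{M-24L,\phi\}.
$$
Thus $L$ divides $\{L,\phi\}$, and this implies that $L$ divides $\phi$. Three subcases remain: $L$ divides $\phi$, $M=-3L$, or $M=24L$.

{\bf Subcase B.1.} Let $L$ divide $\phi$. The equation $\phi^+=0$ says that $f^{-6}\phi$ is a first integral of the geodesic flow of $g$. It is not zero, because $r\not\equiv0$. So the integral curves of the line field $L=0$ are geodesics, and $g=dt^2+G\,d\theta^2$ with $L$ proportional to $d\theta$.

By (\ref{par}) the $g$-trace of $\phi$ is also proportional to $d\theta$. In terms of momenta the first integral is therefore $Ap_t^2p_\theta+Bp_\theta^3$. With $E=1/G$, its conservation means that
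$$
A_t=0,\qquad 2EA_\theta=AE_\theta,\qquad B_t=AE_t,\qquad 2EB_\theta=3BE_\theta .
$$
If $A\ne0$, then $E/A^2$ depends only on $t$. If $A=0$, then $B=B(\theta)\ne0$ and $E^3/B^2$ depends only on $t$. After a change of $\theta$ we have $G=G(t)$, and both $A$ and $B-AE$ are constant.

Define $v$ by $dv=f^2dt$ and put $h=f\sqrt G$, $\delta=f^2$. Primes denote derivatives with respect to $v$. System (\ref{net}) takes the form
\begin{equation}\label{rot}
v_{xy}=F\,\theta_x\theta_y,\qquad (h^2\theta_x)_y+(h^2\theta_y)_x=0,\qquad F=hh'\delta-\tfrac12h^2\delta' .
\end{equation}
In the coframe $z=dv$, $w=h\,d\theta$ we have
$$
r=-\frac{h''}h\,z^2-\frac{(F/h)'}h\,w^2,\qquad \phi=\alpha\,j\kappa+\beta j^3,\qquad j=hw,\quad \kappa=z^2+\delta w^2,
$$
with constant $\alpha,\beta$. Moreover, $\nabla_Yj=-\Om h'$ and $\nabla_Y\kappa=-\Om\,\delta'w$. Hence (\ref{phi}) is equivalent to
\begin{equation}\label{ode}
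h''=-\alpha hh',\qquad (\delta'/h)'=2\alpha\delta'+6\beta hh' .
\end{equation}
The $z^2$-component of (\ref{ric}) gives
\begin{equation}\label{K}
K=\delta^2\Big(\frac{f''}f-\frac{h''}h\Big)=\alpha h'\delta^2+\tfrac12\delta\delta''-\tfrac14\delta'^2 .
\end{equation}
By the definition of $f$, this has to be a non-zero constant multiple of $\delta^2$.

We have $h'\ne0$, since $j$ is not parallel. If $\alpha=0$, then $\delta=f^2$ is a polynomial in $v$, whereas $f''/f$ is a non-zero constant. This is impossible. So we can rescale $\theta$ to make $\alpha=2$. The general solution of (\ref{ode}) is then
$$
h'=q,\qquad q=c-h^2,\qquad \delta=c_0+c_1q+c_2q^{-2},\qquad \beta=2c_1 .
$$
Here $c_2\ne0$, since otherwise $\kappa+c_1j^2$ is parallel. Substitution into (\ref{K}) gives
\begin{align*}
K={}&c_1(c_0+cc_1)q^2+2c_0(c_0+cc_1)q-9c_1c_2\\
&+2c_2(7cc_1-c_0)q^{-1}+8cc_0c_2q^{-2}+4cc_2^2q^{-4}.
\end{align*}
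This is a non-zero multiple of $\delta^2$ if and only if
$$
c\ne0,\qquad c_0=3cc_1,\qquad c_1(c_2+4c^3c_1)=0,
$$
and then $K=4c\delta^2$. So $\delta$ is a constant multiple of $q^{-2}$ or of $h^2(3c-h^2)^2q^{-2}$. Since
$$
g=\frac{dh^2}{q^2\delta^2}+\frac{h^2}{\delta}\,d\theta^2,
$$
we obtain (\ref{m4}) and (\ref{m5}) after replacing $c$ by $-c$ and rescaling $h$, $c$ and $\theta$.

{\bf Subcase B.2.} Let $M=-3L$ or $M=24L$. By (\ref{TL}) and (\ref{S}), the form $S+8T$, respectively $S+128T$, is parallel and therefore zero. So
\begin{equation}\label{rH}
16r=H+8T\qquad\text{or}\qquad 16r=H+128T .
\end{equation}
Pairing with $\phi$ and using (\ref{TL}), we get $4\{T,\psi\}=\sigma(T,\phi)$. Here $\sigma=-\frac12$ if $M=-3L$, and $\sigma=1$ if $M=24L$.

Multiply $\om$ and $\phi$ by $i$, which does not affect the formulas above. We can then choose a coframe with $w=\bar z$ and $T=\tau zw$, where $\tau$ is a constant multiple of $f$. Write
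$$
\phi=az^3+bz^2w+czw^2+dw^3,\qquad r=r_0z^2+r_1zw+r_2w^2 .
$$
Then $d=-\bar a$, $\psi=\sigma(bz-cw)$, and
$$
H=8\big[(3ac-b^2)z^2+(9ad-bc)zw+(3bd-c^2)w^2\big].
$$
Let $e_1,e_2$ be the dual frame. In view of $\nabla_YT=\Om\{T,\psi\}$, we can rotate the frame so that at a given point
$$
\nabla_1z=\sigma cw,\qquad \nabla_2w=-\sigma bz,\qquad \nabla_2z=\nabla_1w=0 .
$$
At this point (\ref{phi}) gives
\begin{equation}\label{der}
\begin{gathered}
e_1a=0,\qquad e_1b=r_0-3\sigma ac,\qquad e_1d=r_2-\sigma c^2,\\
e_1c=-e_2b=r_1-2\sigma bc .
\end{gathered}
\end{equation}
The coefficient of $zw$ in $\psi^++\psi^2=T-r$ is therefore
\begin{equation}\label{zw}
4\sigma^2bc-2\sigma r_1=\tau-r_1 .
\end{equation}

If $\sigma=-\frac12$, then $2r_1=9ad-bc+\tau$ by (\ref{rH}), and (\ref{zw}) reduces to $ad=0$. Hence $a=d=0$ and $\phi=zw(bz+cw)$. Since $L$ is proportional to $bz+cw$, we are back in Subcase B.1.

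{\bf Subcase B.3.} It remains to consider $\sigma=1$. Now (\ref{rH}) and (\ref{zw}) give $bc-ad=2\tau$, and (\ref{der}) becomes
\begin{equation}\label{der2}
e_1a=0,\quad e_1b=-\tfrac12(3ac+b^2),\quad e_1c=\tfrac12(3bc+ad),\quad e_1d=\tfrac32(bd-c^2).
\end{equation}
Define a real torsion-free connection $\mathcal D$ by its action on linear forms:
$$
\mathcal D_YF=\nabla_YF-\tfrac1{12}\{\p_Y\phi,F\}+\tfrac23\big(\psi(Y)F+F(Y)\psi\big).
$$
At the chosen point,
\begin{align*}
2\mathcal D_1z&=3bz+cw,& 2\mathcal D_2z&=-cz+dw,\\
2\mathcal D_1w&=-az+bw,& 2\mathcal D_2w&=-bz-3cw .
\end{align*}
Up to a constant factor $g=\tau^{-3}zw$, and $d\tau=\tau\psi$. We find that
$$
\mathcal D_Yg=-\tfrac16\,\p_Y(\tau^{-3}\Psi),\qquad \Psi=az^3+3bz^2w-3czw^2-dw^3 .
$$
In particular, the tensor $\mathcal Dg$ is totally symmetric. It is non-zero because $bc-ad\ne0$. Next,
$$
\tau^3\mathcal D_1(\tau^{-3}\Psi)=e_1\Psi-3b\Psi+\tfrac12(3bz+cw)\Psi_z+\tfrac12(bw-az)\Psi_w ,
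$$
where $e_1$ acts on the coefficients of $\Psi$. All four coefficients of the right-hand side vanish by (\ref{der2}). Complex conjugation gives the same result for $\mathcal D_2$. Thus $\mathcal D\mathcal Dg=0$.

The curvature of $\mathcal D$ annihilates both $g$ and the non-zero cubic form $\mathcal Dg$. A non-zero infinitesimal rotation of the plane annihilates no non-zero cubic form, so $\mathcal D$ is flat. In affine coordinates for $\mathcal D$ the derivatives $\p_lg_{ij}$ are constant and totally symmetric. This is (\ref{m3}).

\subsection{Case C}
Let $k\ge3$ and put $N=k(k+1)/2$. We first show that $\nabla$ has a parallel line field. A reduction to ruled surfaces also occurs in \cite{Gau,Gos}, but we do not use those results.

Take $W$ as in (\ref{W}) and put $\pi=\p W/\p X_{k-1}$. By (\ref{comm}), the terms of $\nabla_yX_k$ that contain $X_{k-1}$ are $(k-1)R(Y,X)X_{k-1}+R(Y,X_{k-1})X$. Differentiating $D_yW=0$ with respect to $X_{k-1}$, we get
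$$
\nabla_y\pi=-k\,\Om\,r(X,\cdot)+r(X,Y)\,\om(X,\cdot).
$$
We also have $\nabla_y\om(X_2,\cdot)=-\Om\,r(X,\cdot)$. Moreover, $E_{k-1}W=0$ gives $\pi(X)=k\,\om(X_2,X)$. Therefore
\begin{equation}\label{chi}
\pi=k\,\om(X_2,\cdot)+\chi\,\om(X,\cdot),\qquad D_y\chi=r(X,Y),
\end{equation}
where $\chi$ has $x$-order less than $k$. Differentiating the relations $E_lW=0$ with respect to $X_{k-1}$, we find that $E_2\pi=-\binom k2\om(X,\cdot)$ and $E_l\pi=0$ for $l\ge3$. Hence
$$
E_1\chi=\chi,\qquad E_2\chi=-N,\qquad E_l\chi=0\quad (l\ge3).
$$

If $\chi$ had $x$-order $j\ge3$, then $\p\chi/\p X_j$ would contradict $(*)$. So $\chi$ has $x$-order 2. The covector $\gamma=-N^{-1}\p\chi/\p X_2$ has weight $-1$ and satisfies $\nabla_y\gamma=0$, $\gamma(X)=1$. Applying $(*)$ twice, we obtain
$$
\p\gamma/\p X_2=0,\qquad \p\gamma/\p X+\gamma\otimes\gamma=0 .
$$
Thus $\ker\gamma$ depends only on the point of $\Sigma$ and is a parallel line field. It is real: otherwise it and its conjugate would be the null lines of a parallel quadratic form.

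So $\gamma=du/u_x$, the metric satisfies (\ref{ruled}), and $u_{xy}=-\Gamma u_xu_y$. We can write $\chi=-Nu_{xx}/u_x+\chi_1(X)$, and (\ref{chi}) becomes
\begin{equation}\label{chi1}
D_y\chi_1=r(X,Y)-ND_x(\Gamma u_y).
\end{equation}
The right-hand side is linear in $X$. By $(*)$ the second derivatives of $\chi_1$ in $X$ vanish, so $\chi_1$ is linear in $X$.

After a change of $u$ and of the sign of $t$, there are two possibilities, labelled by $\eps$:
\begin{align*}
\eps=1:&\quad G=(t-U)(t-V),\quad p=\frac{t-V}{t-U},\quad m=\frac{U'}{U-V},\quad n=\frac{V'}{U-V};\\
\eps=0:&\quad G=t-U,\quad p=\frac1{t-U},\quad m=U',\quad n=0 .
\end{align*}
Here $U,V$ are functions of $u$, and primes now denote derivatives in $u$. For $\eps=1$ the change of $u$ and the functions $U,V$ may be complex. In the coordinates $u$ and $\zeta=\ln p$, system (\ref{net}) reads
\begin{gather*}
u_{xy}=-\Gamma u_xu_y,\qquad \zeta_{xy}=\tilde\Gamma(\zeta_xu_y+\zeta_yu_x)-\Lambda u_xu_y,\\
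\tilde\Gamma=\tfrac12(mp-n/p),\qquad \Gamma=\tilde\Gamma+\tfrac12\eps(m-n).
\end{gather*}
If $n=0$, the remaining coefficient is
$$
\Lambda=\tfrac12(p^2-\eps^2)(m^2+1/p)-m'(p-\eps).
$$
The Ricci tensor has components
$$
r_{\zeta\zeta}=0,\qquad r_{u\zeta}=-\Gamma_\zeta,\qquad r_{uu}=\Lambda_\zeta+\tilde\Gamma_u-\tilde\Gamma(\Gamma+\tilde\Gamma).
$$
For $\chi_1=\alpha u_x+\beta\zeta_x$, equation (\ref{chi1}) splits into
\begin{gather}
\beta_\zeta=0,\qquad \beta_u+\beta\tilde\Gamma=-(N+1)\Gamma_\zeta,\qquad \alpha_\zeta+\beta\tilde\Gamma=-\Gamma_\zeta,\label{c1}\\
\alpha_u-\alpha\Gamma-\beta\Lambda=r_{uu}-N(\Gamma_u-\Gamma^2).\label{c2}
\end{gather}

The second equation in (\ref{c1}) gives $(\beta+N+1)m=(\beta-N-1)n=0$, so $mn=0$. We cannot have $m=n=0$, because $du$ is not parallel. Interchanging $U$ and $V$ if necessary, we take $n=0$ and $m\ne0$. Then
$$
\beta=-(N+1),\qquad \alpha=\tfrac12Nmp+\alpha_0(u).
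$$
The coefficient of $p^{-1}$ in (\ref{c2}) gives $(N+2)\eps^2=0$, so $\eps=0$. The other coefficients give
\begin{equation}\label{m}
\alpha_0'=0,\qquad m'+\alpha_0m=N .
\end{equation}

If $\alpha_0=0$, then $U''=N$, and translations of $u$ and $t$ give (\ref{m6}). We shall show that $\alpha_0\ne0$ is impossible.

For $\eps=0$ put $\varrho=p\,u_xu_y$. System (\ref{net}) is then equivalent to
\begin{equation}\label{wein}
u_{xy}=-\tfrac12m(u)\varrho,\qquad (\ln\varrho)_{xy}=-\tfrac12\varrho .
\end{equation}
This is a form of Weingarten's classical reduction \cite{Da,Gou}. Define
\begin{equation}\label{uj}
u_1=u_x,\qquad u_{j+1}=(D_x-j\varrho_x/\varrho)\,u_j .
\end{equation}
The function $u_j$ has weight $j$, and $u_2=\Gamma u_x^2-u_x\zeta_x$ has $x$-order 1.

For $\alpha_0\ne0$, equation (\ref{m}) gives $m=N/\alpha_0+Ce^{-\alpha_0u}$. If $C=0$, then $u_2+u_x^2/(2m)$ is an integral of $x$-order 1, a contradiction.

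Let $C\ne0$. The second equation in (\ref{wein}) is the Liouville equation, so we can choose $x,y$ with $\varrho=4/(x-y)^2$. The function $P=-\alpha_0u-2N\ln(x-y)$ then satisfies
$$
P_{xy}=2\alpha_0C\,(x-y)^{2N-2}e^P .
$$
Now $W$ becomes a function of $x,y,P,P_y$ and of $P_j=\p_x^jP$ for $1\le j\le k+1$, with $\p W/\p P_{k+1}\ne0$. The coefficients of $P_{yy}$ and $P_y$ in $D_yW=0$ show in turn that $W$ depends on neither $P_y$ nor $P$. Splitting the remaining equation with respect to $e^P$, we get
$$
\frac{\p W}{\p y}=0,\qquad \sum_{j=1}^{k+1}\frac{\p W}{\p P_j}\,(D_x+P_1)^{j-1}(x-y)^{2N-2}=0 .
$$
The operator in this sum has order $k$, and its coefficients do not depend on $y$. Since $2N-2\ge k$, the derivatives of $(x-y)^{2N-2}$ of orders $0,\dots,k$ are linearly independent functions of $y$. Hence $\p W/\p P_{k+1}=0$, a contradiction. This proves that the list is complete.

\subsection{Integrability for the metrics (\ref{m1})--(\ref{m6})}\label{suff}
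We first exhibit a non-zero integral of non-zero weight for each metric.

For (\ref{m1}) it is $f\,\II_0(X,X)$, where $\II_0$ is the second fundamental form of the quadric; see (\ref{pick}). For (\ref{m2}) the function $h$ in (\ref{rot}) is constant, so $\theta_x$ is an integral. For (\ref{m4}) and (\ref{m5}), the cubic form of Subcase B.1 satisfies (\ref{phi}).

For (\ref{m6}), with any $k\ge1$, we have $m=Nu$. Induction using (\ref{wein}) and (\ref{uj}) gives
$$
D_yu_{j+1}=\tfrac14\big(j(j+1)-k(k+1)\big)\varrho\,u_j .
$$
So $u_{k+1}$ is an integral.

In (\ref{m3}) the cubic part of $F$ is neither zero nor a cube, since otherwise $K=0$. If it has a double root, an affine change brings the metric to
$$
v\,du^2+2u\,du\,dv+dv^2=dt^2+(t-\tfrac32u^2)\,du^2,\qquad t=v+\tfrac12u^2 .
$$
This is formula (\ref{m6}) with $k=2$. If the roots are distinct, a complex affine change gives $g=u\,du^2+2c\,du\,dv+v\,dv^2$. Then $K=c/(4\Delta^2)$ with $\Delta=uv-c^2$, and (\ref{net}) reads
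\begin{align*}
2\Delta\,u_{xy}&=v\,u_xu_y+u\,(u_xv_y+u_yv_x)+c\,v_xv_y,\\
2\Delta\,v_{xy}&=u\,v_xv_y+v\,(u_xv_y+u_yv_x)+c\,u_xu_y .
\end{align*}
Direct differentiation shows that
$$
W=\frac{u_xv_{xx}-v_xu_{xx}}{\Delta}-\frac{c\,(v_x^3-u_x^3)+u_xv_x(uv_x-vu_x)}{2\Delta^2}
$$
is an integral. The next lemma completes the proof of Theorem 1.

\begin{lemma}\label{l3}
Suppose that non-zero integrals of non-zero weight exist, and let $k$ be their least $x$-order. Then {\rm(\ref{GC})} has a symmetry of order $2k+1$.
\end{lemma}

{\bf Proof.} We shall find a covector $\eta$ of weight 0 and $x$-order $2k-1$ that does not depend on the $Y_j$, is such that $\nabla_x\eta$ has $x$-order $2k$, and satisfies
\begin{equation}\label{eta}
(\nabla_x\eta)(X)=(\nabla_y\eta)(Y)=0 .
\end{equation}

Assume for the moment that $\eta$ has been found, and define $\xi$ by $g(\xi,\cdot)=f^{-2}\eta$. The Lie derivative $\mathcal L_\xi g$ is the symmetric part of $2f^{-2}\nabla\eta$. By (\ref{eta}),
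$$
\mathcal L_\xi g=2\lambda\,\II,\qquad \lambda=\frac{(\nabla_x\eta)(Y)+(\nabla_y\eta)(X)}{2f^2\,\II(X,Y)} .
$$
So the vector field with tangential part $\xi$ and normal part $\lambda$ is an infinitesimal bending of the surface. The corresponding variation of $\II$ is
$$
B=\mathcal L_\xi\II+\nabla^gd\lambda-\lambda\,\mathrm{III},
$$
where $\mathrm{III}$ is the third fundamental form. It satisfies the linearization of (\ref{GC}). Since $\nabla_x\eta$ is a multiple of $\om(X,\cdot)$, the function $\lambda$ has $x$-order $2k$. Furthermore, $B(X,X)=D_x^2\lambda$ up to terms of lower $x$-order. Hence $B$ has order $2k+1$.

Now we construct $\eta$. In Subcase A.2, system (\ref{rot}) is $\theta_{xy}=0$, $v_{xy}=F(v)\theta_x\theta_y$. The required covector is
$$
\eta=\frac{v_x}{\theta_x}\,dv-\Big(\frac{v_x^2}{2\theta_x^2}+\int F\,dv\Big)d\theta .
$$

In all other cases take $a=\sqrt{\bar g(X,X)}$ if $k=1$, and $a=W^{1/(k+1)}$ if $k\ge2$. Let $J$ be a variation of the $x$-curve. The variation of $a$ is a linear differential expression in $J$. For $J=Y$ we have $\nabla_xJ=0$, and the variation equals $D_ya=0$. Since $Y$ is arbitrary, the expression has no term of order zero. Integration by parts therefore gives
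$$
\mathrm{var}\,a=\eta(\nabla_xJ)+D_x\,\mathcal Q(\nabla_xJ),
$$
where $\mathcal Q$ is a linear differential operator in $x$. The covector $\eta$ is uniquely determined, so it has weight 0. The Euler--Lagrange expression of $a$ is $-\nabla_x\eta$. It has $x$-order $2k$, because $a$ is not linear in $X_k$. Taking for $J$ an arbitrary multiple of $X$, we get $(\nabla_x\eta)(X)=0$.

Finally, let $J$ satisfy the linearization $\nabla_y\nabla_xJ=R(Y,J)X$ of (\ref{net}). Then $D_y(\mathrm{var}\,a)=0$, which can be written as
$$
D_x\big[(\nabla_y\eta)(J)+D_y\mathcal Q(\nabla_xJ)\big]=(\nabla_x\nabla_y\eta)(J)-\eta(R(Y,J)X).
$$
By the linearized equation, the bracket is a linear combination of $J,\nabla_xJ,\nabla_x^2J,\dots$, and these vectors are free. Its $x$-derivative contains $J$ alone, so the bracket vanishes identically. Putting $J=Y$, we get $(\nabla_y\eta)(Y)=0$. $\square$

\medskip
The symmetries just constructed are algebraic in the jet variables. They can therefore be evaluated on generic real solutions, and their real or imaginary parts are real higher symmetries.

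Theorem 1 concerns the existence of one higher symmetry. To conclude, we relate each family to a known integrable equation; these relations were not used in the proof. Metrics (\ref{m1}) and (\ref{m3}) are the subject of the theories of Bianchi \cite{Bi} and Tzitzeica \cite{Tz}. For (\ref{m2}) we may take $\theta=x+y$. Then (\ref{rot}) becomes the sine-Gordon or sinh-Gordon equation if $\deg Q=2$, and the Liouville equation if $\deg Q=1$. For (\ref{m6}), system (\ref{wein}) gives the Euler--Poisson--Darboux equation
$$
u_{xy}+\frac{k(k+1)}{(x-y)^2}\,u=0 .
$$

Up to a constant factor, metric (\ref{m4}) is $(1+uv)^2du\,dv$ in suitable complex coordinates. System (\ref{net}) becomes
$$
u_{xy}=Zu,\qquad v_{xy}=Zv,\qquad Z=\frac{u_xv_y+u_yv_x}{1+uv}.
$$
Put
$$
W=\frac{u_xv_{xx}-v_xu_{xx}}{1+uv},\qquad \widetilde W=\frac{u_yv_{yy}-v_yu_{yy}}{1+uv}.
$$
Differentiating the definition of $Z$, we get $(1+uv)Z_x=u_{xx}v_y+v_{xx}u_y$. Hence
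$$
Zu_{xx}=Z_xu_x-Wu_y,\qquad Zv_{xx}=Z_xv_x+Wv_y ,
$$
and the same relations hold with $x\leftrightarrow y$ and $W\to\widetilde W$. Their compatibility conditions are
$$
D_yW=D_x\widetilde W=0,\qquad (\ln Z)_{xy}=Z-W\widetilde W Z^{-2}.
$$
On a generic solution we can choose $x,y$ so that $W=\widetilde W=1$. This gives the Tzitzeica equation.

Metric (\ref{m5}) reduces to (\ref{m4}). The second equation in (\ref{rot}) allows us to define $\tilde\theta$ by $\tilde\theta_x=h^2\theta_x$, $\tilde\theta_y=-h^2\theta_y$. This replaces $(h,F)$ by $(1/h,-F/h^4)$. In the notation of Subcase B.1, the function $F$ for our two metrics is proportional to $h(c-3h^2)/q^2$ and to $h^5(3c-h^2)/q^2$, respectively. The substitution $h\to c/h$ preserves the equation $h'=c-h^2$. Together with a rescaling of $\tilde\theta$, it identifies the two systems.

\begin{remark}
By Weingarten's theorem \cite{Da}, the bendings of $dt^2+G(t)d\theta^2$ are evolutes of surfaces with principal radii $\rho_1=t$ and $\rho_2=t-2G/G_t$. For Enneper's metric we get, after scaling,
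$$
\rho_1=3h+h^3,\qquad \rho_2=\frac{4h^3}{1+3h^2}.
$$
Thus this class of Weingarten surfaces is governed by the Tzitzeica equation. It does not satisfy the equation
$$
\rho'''=\frac{3\rho''^2}{2\rho'}-\frac{(\rho'-1)\rho''}{\rho_1-\rho_2}+\frac{2\rho'(\rho'^2-1)}{(\rho_1-\rho_2)^2},\qquad \rho=\rho_1(\rho_2),
$$
which defines the integrable classes found in \cite{BM}. Indeed, $\rho_1\sim C\rho_2^3$ as $h\to\infty$, and the two sides tend to $6C$ and $54C$. $\square$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} H. Baran, M. Marvan, Classification of integrable Weingarten surfaces possessing an $\mathfrak{sl}(2)$-valued zero curvature representation, Nonlinearity {\bf 23} (2010), 2577; arXiv:1002.0992.

\bibitem{Bi} L. Bianchi, {\it Lezioni di geometria differenziale}, vol. 3, Spoerri, Pisa, 1909.

\bibitem{CITV} J. N. Clelland, T. A. Ivey, N. Tehseen, P. J. Vassiliou, Isometric embedding and Darboux integrability, Geom. Dedicata {\bf 203} (2019), 353--388.

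\bibitem{Da} G. Darboux, {\it Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, vols. III, IV, Gauthier-Villars, Paris, 1894, 1896.

\bibitem{Di} I. Dinc\u a, On Bianchi's B\"acklund transformation of quadrics, J. Geom. Phys. {\bf 73} (2013), 104--124.

\bibitem{Gam} B. Gambier, D\'eformation des surfaces t\'etra\'edrales, J. Math. Pures Appl. (9) {\bf 5} (1926), 227--295.

\bibitem{Gau} E. Gau, M\'emoire sur l'int\'egration de l'\'equation de la d\'eformation des surfaces par la m\'ethode de Darboux, Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 42} (1925).

\bibitem{Gos} R. Gosse, Le probl\`eme de la d\'eformation des surfaces, Acta Math. {\bf 51} (1928).

\bibitem{Gou} E. Goursat, Sur la m\'ethode de Weingarten pour le probl\`eme de la d\'eformation des surfaces, Bull. Soc. Math. France {\bf 55} (1927), 5--38.

\bibitem{Iv} T. A. Ivey, Isometric embedding for surfaces: classical approaches and integrability, arXiv:1903.03677.

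\bibitem{Jo} H. Jonas, Aufstellung einer Transformationstheorie f\"ur eine neue Klasse aufeinander abwickelbarer Fl\"achen, Math. Ann. {\bf 92} (1924).

\bibitem{MS} A. G. Meshkov, V. V. Sokolov, Integrable evolution Hamiltonian equations of the third order with the Hamiltonian operator $D_x$, arXiv preprint, 2014.

\bibitem{MSS} A. V. Mikhailov, A. B. Shabat, V. V. Sokolov, The symmetry approach to classification of integrable equations, in {\it What is Integrability?}, Springer, 1991, 115--184.

\bibitem{NS} K. Nomizu, T. Sasaki, {\it Affine Differential Geometry}, Cambridge University Press, 1994.

\bibitem{SS} V. V. Sokolov, A. B. Shabat, Classification of integrable evolution equations, Soviet Sci. Rev. C {\bf 4} (1984), 221--280.

\bibitem{Tz} G. Tzitzeica, Sur la d\'eformation de certaines surfaces t\'etra\'edrales, les surfaces $S$ et les r\'eseaux $R$, Appendix I in G. Fubini, E. \v Cech, {\it Geometria proiettiva differenziale}, vol. II, 1927, 661--668.

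\end{thebibliography}

\end{document}
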